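\documentclass[12pt]{amsart}

\usepackage[text={400pt,650pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hb}{\overline{H}}
\newcommand{\data}{\mathrm{data}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of homogenization]{A short proof of stochastic homogenization for quasilinear Hamilton-Jacobi equations and geometric motions}
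\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the quantitative homogenization theorem of Armstrong and Cardaliaguet for degenerate quasilinear Hamilton-Jacobi equations with positively homogeneous, possibly nonconvex Hamiltonians. We prove concentration for the approximate corrector directly, so that the planar metric problem is not needed. The argument also improves the rate of convergence from $\ep^{1/90-}$ to $\ep^{1/18-}$ and the H\"older exponent of the effective Hamiltonian from $\frac27-$ to $\frac13$.
\end{abstract}

\keywords{stochastic homogenization, Hamilton-Jacobi equation, forced mean curvature motion, approximate corrector}
\subjclass[2020]{35B27, 35F21, 60K35}

\maketitle

\section{Introduction}

\subsection{Motivation and informal summary of results}

This paper concerns the limit $\ep\to0$ in the equation
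\begin{equation}\label{e.pde}
\partial_t u^\ep-\ep\tr\left(A\left(\frac{Du^\ep}{|Du^\ep|},\frac x\ep\right)D^2u^\ep\right)+H\left(Du^\ep,\frac x\ep\right)=0 .
\end{equation}
The matrix $A$ is nonnegative, the Hamiltonian $H$ is positive and positively homogeneous in the gradient, and the pair is a stationary random field with a finite range of dependence. No convexity is assumed. Armstrong and Cardaliaguet~\cite{AC2} proved that $u^\ep$ converges, at an algebraic rate, to the solution of a deterministic equation
\begin{equation}\label{e.hom}
\partial_tu+\Hb(Du)=0 .
\end{equation}

Their proof is built on the \emph{planar metric problem}, a stationary Dirichlet problem in a half-space. They bound the fluctuations of its solution by a martingale that reveals the coefficients along sublevel sets. They then prove an approximate finite speed of propagation and use it to show that the mean of the solution is almost linear. The result is transferred to the approximate correctors, and from these to~\eqref{e.pde}.

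\smallskip

We show that one can start from the approximate corrector $v^\delta$ instead. Write $F[w]:=-\tr(A(Dw,x)D^2w)+H(Dw,x)$. The function $w=\xi\cdot x+v^\delta$ solves
\begin{equation}\label{e.w}
F[w]=\delta\,(\xi\cdot x-w).
\end{equation}
The right side is bounded below by a multiple of $|\xi|^p$, where $p$ is the degree of $H$, and it depends only on $x$ and on the value of $w$. The sublevel sets of $w$ therefore advance like a front, and the martingale can be run along them. Since $v^\delta$ is stationary, its mean is constant in space, and there is no almost-linearity left to prove.

\smallskip

There are two further simplifications. First, the martingale is constructed from maximal subsolutions alone. The coefficients are revealed by a recursion among finitely many sets, which is adapted by construction. This replaces the two-sided localization estimates and the discretization of the space of compact sets in~\cite{AC2}. Second, a single stationary comparison estimate (Proposition~\ref{p.compare}) localizes $v^\delta$, gives the convergence of the means and the regularity of $\Hb$, and also handles~\eqref{e.pde} once time has been removed by a maximization.

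\subsection{Precise assumptions and statement of homogenization}

Fix integers $d,n\ge1$ and constants $p\ge1$, $0<c_0\le C_0$, $\theta\in(0,\frac12)$ and $R_0\ge1$. We refer to these collectively as $\data$. Norms of matrices and tensors are Euclidean.

We assume that $A=\frac12\sigma\sigma^T$, where $\sigma\in C^1(\partial B_1\times\Rd;\R^{d\times n})$ and
\begin{equation}\label{e.sigma}
|\sigma|+|D_x\sigma|+|D_\xi\sigma|\le C_0\quad\mbox{on }\partial B_1\times\Rd .
\end{equation}
Both $\sigma$ and $A$ are extended to $\xi\ne0$ by $0$-homogeneity. The Hamiltonian is $C^1$ on $\{\xi\neq0\}$, vanishes at $\xi=0$ and satisfies, for $t>0$ and $\xi\ne0$,
\begin{equation}\label{e.H}
\begin{gathered}
H(t\xi,x)=t^pH(\xi,x),\qquad c_0|\xi|^p\le H(\xi,x)\le C_0|\xi|^p,\\
|D_xH(\xi,x)|+|\xi||D_\xi H(\xi,x)|\le C_0|\xi|^p .
\end{gathered}
\end{equation}
We take the Lions-Souganidis coercivity condition in the form
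\begin{equation}\label{e.LS}
(\tr A)\left(\theta^{-1}|\xi|^2|D_x\sigma|^2+|\xi||D_xH|\right)\le(1-2\theta)H^2\quad\mbox{for }|\xi|\ge R_0 ,
\end{equation}
with all coefficients evaluated at $(\xi,x)$. It is used only in Appendix~\ref{s.appendix}.

Condition~\eqref{e.LS} follows from the (LS) condition of~\cite{AC2}. Indeed, the latter requires in particular that, for some $\theta,\kappa>0$ and a function $\rho$ tending to infinity,
\begin{multline*}
\theta(1-2\theta)H^2-(1+\kappa)^3|\sigma|^2|D_x\sigma|^2|\xi|^2\\
-\theta(1+\kappa)^2|\sigma|^2|\xi|\left(|D_xH|+\kappa|D_\xi H|\right)\ge\rho(R)\quad\mbox{for }|\xi|\ge R .
\end{multline*}
This forces $\theta<\frac12$. As $\tr A\le|\sigma|^2$, it gives~\eqref{e.LS} for any $R_0$ with $\rho(R_0)>0$.

\smallskip

Let $\Omega$ be a translation-invariant set of pairs $\omega=(\sigma,H)$ satisfying these conditions. For a Borel set $U\subseteq\Rd$, let $\F(U)$ be the $\sigma$-algebra generated by the values $\sigma(e,x)$ and $H(\xi,x)$ with $x\in U$, and put $\F:=\F(\Rd)$. We fix a probability measure $\P$ on $(\Omega,\F)$ such that:
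\begin{enumerate}
\item[(P1)] $\P$ is invariant under translations of the variable $x$;
\item[(P2)] $\F(U)$ and $\F(V)$ are independent whenever $\dist(U,V)\ge1$.
\end{enumerate}

Given $T\ge1$, we consider bounded continuous functions $u^\ep,u$ on $\Rd\times[0,T]$ such that
\begin{equation}\label{e.pair}
\left\{
\begin{aligned}
&u^\ep\mbox{ solves~\eqref{e.pde} and }u\mbox{ solves~\eqref{e.hom} in }\Rd\times(0,T],\\
&u^\ep(\cdot,0)=u(\cdot,0).
\end{aligned}
\right.
\end{equation}
The following almost sure statement is a consequence of the main result, Theorem~\ref{t.main}.

\begin{theorem}\label{t.hom}
There exists $\Hb\in C^{0,1/3}_{\mathrm{loc}}(\Rd)$, with $c_0|\xi|^p\le\Hb(\xi)\le C_0|\xi|^p$, such that the following holds with probability one, for each $T\ge1$ and $\alpha\in(0,\frac1{18})$. If $u$ is Lipschitz and $(u^\ep,u)$ satisfies~\eqref{e.pair} for every $\ep\in(0,1)$, then
\begin{equation*}
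\lim_{\ep\to0}\ \ep^{-\alpha}\sup_{B_R\times[0,T]}|u^\ep-u|=0\quad\mbox{for every }R\ge1 .
\end{equation*}
\end{theorem}

\subsection{Examples}

The examples are those of~\cite{AC2}. Condition~\eqref{e.LS} is empty if $A=0$. It holds for large $R_0$ if $p>1$, because its left side is $O(|\xi|^{p+1})$. Forced mean curvature motion corresponds to $A(e)=I_d-e\otimes e$ and $H=a(x)|\xi|$. In this case~\eqref{e.LS} reads $(d-1)|Da|\le(1-2\theta)a^2$, which holds for small $\theta$ when $a^2-(d-1)|Da|$ is bounded below by a positive constant.

\subsection{Brief review of the literature}

The coercivity condition is due to Lions and Souganidis~\cite{LS}, who treated periodic and almost periodic media. Without it, periodic homogenization can fail~\cite{CM}. For general nonconvex Hamiltonians, homogenization can fail in stationary ergodic media~\cite{Z}.

The martingale method comes from Kesten's work on first-passage percolation~\cite{K}. It was developed for Hamilton-Jacobi equations in~\cite{ACS,AC1,AC2}. It has since been extended to first-order equations with star-shaped sublevel sets~\cite{FS}, and to isotropic forced mean curvature motion through obstacles~\cite{FI}. In the latter setting, Fischer and Ingmanns obtain the rate $\ep^{1/9-}$ for arrival times, which is better than ours. These papers work with metric problems or arrival times. Davini, Saona and Ziliotto~\cite{DSZ} do without them for a different, noncoercive class of first-order equations, arising from games whose dynamics is oriented in a fixed direction.

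Several ideas used below are borrowed. Revealing the coefficients along sublevel sets, and localizing maximal subsolutions for this purpose, go back to~\cite{ACS,AC1}. That homogeneity can replace convexity, through a change of the dependent variable, is an insight of~\cite{AC2}. The quartic penalization in Section~\ref{s.correctors} is classical for geometric equations~\cite{ES}. Section~\ref{s.time} is a version of the perturbed test function method~\cite{E}, in the quantitative form of~\cite{CDI}; see~\cite{CM,J} for its adaptation to singular diffusions. Appendix~\ref{s.appendix} contains no new idea. It follows the appendix of~\cite{AC2}, which combines a gradient constraint with the weak Bernstein method~\cite{B,LS}, and it is included to keep the proof complete.

\subsection{Notation and standard facts}

We write $\langle x\rangle:=(1+|x|^2)^{1/2}$, $s\wedge t:=\min\{s,t\}$ and $s\vee t:=\max\{s,t\}$. The open ball of radius $r$ about $x$ is $B_r(x)$, and $B_r:=B_r(0)$. The constant $C$ may change at each occurrence.

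Call $e\in\partial B_1$ a \emph{direction} of $\zeta\in\Rd$ if $\zeta=|\zeta|e$. Thus every unit vector is a direction of $0$. For continuous $z$ and $f$, the inequality $F[z]\le f$ means that, whenever $\phi\in C^2$ touches $z$ from above at $x$,
\begin{equation*}
-\tr\left(A(e,x)D^2\phi(x)\right)+H(D\phi(x),x)\le f(x)\quad\mbox{for some direction $e$ of }D\phi(x).
\end{equation*}
Supersolutions and solutions of~\eqref{e.pde} are defined in the same way; as usual, one-sided extrema at $t=T$ are allowed. This is the standard definition by semicontinuous envelopes. Since $\partial B_1$ is compact, the inequalities extend to the closed semijets $\overline J^{2,\pm}$.

We use three results without proof. The first two are from~\cite{CIL}: see Sections~4, 6 and~9 there for (F1), and Theorem~3.2 for (F2).
\begin{enumerate}
\item[(F1)] Among $K$-Lipschitz functions on an open set, subsolutions of~\eqref{e.w} are preserved by finite-valued suprema. They are also preserved by locally uniform limits, along which the coefficients may converge locally uniformly as well.
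\item[(F2)] Let $z_1,z_2$ be continuous and let $z_1(x)-z_2(y)-\varphi(x-y)$ have a local maximum at $(\bar x,\bar y)$. Suppose that $\varphi$ is $C^2$ near $\bar x-\bar y$, with $D\varphi=\zeta$ and $0\le D^2\varphi\le\gamma I_d$ at that point, where $\gamma>0$. Then there are $(\zeta,X)\in\overline J^{2,+}z_1(\bar x)$ and $(\zeta,Y)\in\overline J^{2,-}z_2(\bar y)$ with $|X|+|Y|\le C(d,\theta)\gamma$ and
\begin{equation*}
Xq\cdot q-Yq'\cdot q'\le\left(1+\tfrac\theta2\right)\gamma\,|q-q'|^2\quad\mbox{for all }q,q'\in\Rd .
\end{equation*}
\item[(F3)] (Azuma's inequality~\cite{Az}.) If $M_0,\dots,M_N$ is a martingale with increments bounded by $b$, then $\P[|M_N-M_0|\ge s]\le2\exp(-s^2/(2Nb^2))$ for $s>0$.
\end{enumerate}

\subsection{Outline of the paper}

Section~\ref{s.overview} states the main result and derives it from its ingredients. Section~\ref{s.fluct} contains the martingale argument. In Section~\ref{s.correctors} we prove the comparison estimate and the convergence of the approximate correctors, and in Section~\ref{s.time} we pass to~\eqref{e.pde}. The approximate correctors are constructed in Appendix~\ref{s.appendix}.

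\section{Overview of the proof of Theorem~\ref{t.hom}}\label{s.overview}

\subsection{Statement of the main result}

\begin{theorem}\label{t.main}
There exists $\Hb:\Rd\to[0,\infty)$, depending only on $\P$, with the following properties.
\begin{itemize}
\item For every $L\ge1$ there is $C(\data,L)$ such that, for $\xi,\xi'\in\overline B_L$,
\begin{equation}\label{e.Hbar}
c_0|\xi|^p\le\Hb(\xi)\le C_0|\xi|^p\quad\mbox{and}\quad|\Hb(\xi)-\Hb(\xi')|\le C|\xi-\xi'|^{1/3}.
\end{equation}
\item For all $L,R,T\ge1$ there is $C(\data,L,R,T)$ such that, for every $k\in\N$ and $\lambda\in(0,1]$, the following holds outside an event of probability at most
\begin{equation}\label{e.main}
C2^{3dk}\exp\left(-\frac{2^k\lambda^{18}}C\right).
\end{equation}
For every $\ep\in[2^{-(k+1)},2^{-k})$ and every pair $(u^\ep,u)$ satisfying~\eqref{e.pair} and
\begin{equation}\label{e.Lip}
|u(x,t)-u(y,s)|\le L\left(|x-y|+|t-s|\right)\quad\mbox{on }\Rd\times[0,T],
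\end{equation}
we have $\sup_{B_R\times[0,T]}|u^\ep-u|<\lambda$.
\end{itemize}
\end{theorem}

This contains~\cite[Theorem 2.1]{AC2}. That result has H\"older exponents below $\frac27$ in~\eqref{e.Hbar}, has $C2^{qk}\exp(-2^{k/5}\lambda^{18}/C)$ with $q=q(\data)$ in place of~\eqref{e.main}, and assumes~\eqref{e.Lip} for $u^\ep$ as well as for $u$.

\subsection{Ingredients in the proof of Theorem~\ref{t.main}}

The first ingredient, proved in Appendix~\ref{s.appendix}, is the existence of the approximate correctors.

\begin{proposition}\label{p.wellposed}
For $\delta\in(0,1]$ and $\xi\in\Rd$, there is a unique bounded continuous function $v^\delta(\cdot,\xi)$ such that $w^\delta(x,\xi):=\xi\cdot x+v^\delta(x,\xi)$ solves~\eqref{e.w} in $\Rd$. It is a stationary random field, and
\begin{equation}\label{e.vbounds}
c_0|\xi|^p\le-\delta v^\delta(\cdot,\xi)\le C_0|\xi|^p .
\end{equation}
For each $L\ge1$ there is $K(\data,L)\ge L$ such that $w^\delta(\cdot,\xi)$ is $K$-Lipschitz whenever $|\xi|\le L$.
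\end{proposition}

The second is the comparison estimate, proved in Section~\ref{s.compare}. It says that if two functions have almost the same slope across a large ball, then they cannot be a subsolution and a supersolution at well-separated levels.

\begin{proposition}\label{p.compare}
Let $K,r\ge1$ and $\beta\in[1/r,1]$. Let $z_1,z_2\in C(\overline B_r(x_*))$, at least one of them $K$-Lipschitz, satisfy
\begin{equation}\label{e.flat}
z_1-z_2\le(z_1-z_2)(x_*)+\beta r\quad\mbox{in }\overline B_r(x_*).
\end{equation}
Then there exist $\bar x,\bar y\in B_r(x_*)$ such that
\begin{equation}\label{e.points}
|\bar x-\bar y|\le\beta^{1/3},\qquad z_1(\bar x)-z_2(\bar y)\ge(z_1-z_2)(x_*),
\end{equation}
and the following holds. If $f_1,f_2$ are continuous, $F[z_1]\le f_1$ near $\bar x$ and $F[z_2]\ge f_2$ near $\bar y$, then
\begin{equation*}
f_2(\bar y)-f_1(\bar x)\le C(\data,K)\,\beta^{1/3}.
\end{equation*}
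\end{proposition}

The third is the convergence of the approximate correctors, which is proved in Sections~\ref{s.fluct} and~\ref{s.means}. It defines $\Hb$.

\begin{proposition}\label{p.correctors}
The limit $\Hb(\xi):=\lim_{\delta\to0}\E[-\delta v^\delta(0,\xi)]$ exists and satisfies~\eqref{e.Hbar}. For each $L\geq 1$ there is $C(\data,L)$ such that, for $|\xi|\le L$, $\delta\in(0,1]$, $r\ge1/\delta$ and $\eta>0$,
\begin{equation}\label{e.correctors}
\P\left[\sup_{B_r}\left|\delta v^\delta(\cdot,\xi)+\Hb(\xi)\right|\ge\eta\right]\le Cr^d\exp\left(-\frac{\eta^{11}}{C\delta}\right).
\end{equation}
\end{proposition}

The last ingredient is deterministic and is proved in Section~\ref{s.time}.

\begin{proposition}\label{p.time}
For $L,R,T\ge1$ there is $C_1(\data,L,R,T)\ge1$ with the following property. Let $\ep,\delta,\lambda\in(0,1]$ satisfy $C_1\ep\le\delta\lambda^7$, and let $\Xi\subseteq\overline B_L$ be a $(\lambda^3/C_1)$-net of $\overline B_L$. Suppose that~\eqref{e.pair} and~\eqref{e.Lip} hold and that $\sup_{B_R\times[0,T]}|u^\ep-u|\ge\lambda$. Then
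\begin{equation*}
\left|\delta v^\delta(y,\xi)+\Hb(\xi)\right|\ge\frac\lambda{8T}\quad\mbox{for some }\xi\in\Xi\mbox{ and }y\in B_{1/\ep^2}.
\end{equation*}
\end{proposition}

\subsection{Proof of Theorems~\ref{t.hom} and~\ref{t.main}}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The first statement is part of Proposition~\ref{p.correctors}. For the second, set $\delta:=C_12^{-k}\lambda^{-7}$. If $\delta>1$, then $2^k\lambda^{18}<C_1$, so~\eqref{e.main} exceeds $1$ for large $C$. Otherwise $\lambda^{-7}\le2^k$, and we can choose the net $\Xi$ with at most $C\lambda^{-3d}\le C2^{dk}$ points. By Proposition~\ref{p.time}, the conclusion holds outside the union over $\xi\in\Xi$ of the events in~\eqref{e.correctors}, with $r=4^{k+1}$ and $\eta=\lambda/(8T)$. Since $\lambda^{11}/\delta=2^k\lambda^{18}/C_1$, a union bound gives~\eqref{e.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hom}]
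Choose $\alpha'\in(\alpha,\frac1{18})$ and $\lambda=2^{-\alpha'k}$. Then~\eqref{e.main} is summable in $k$. Apply the Borel-Cantelli lemma for each pair of integers $L,R\ge1$.
\end{proof}

\section{The fluctuations estimate}\label{s.fluct}

Fix $K\ge L\ge1$, $\delta\in(0,1]$ and $0<|\xi|\le L$. In this section $C$ depends only on $(\data,K,L)$, and \emph{subsolution} means subsolution of~\eqref{e.w}. Set
\begin{equation*}
\mu:=c_0|\xi|^p\le C,\qquad g(x):=\xi\cdot x-\frac\mu\delta .
\end{equation*}
We use two features of~\eqref{e.w}. A subsolution remains one when a positive constant is subtracted from it, and
\begin{equation}\label{e.rhs}
\delta(\xi\cdot x-z)\ge\mu\quad\mbox{wherever }z\le g .
\end{equation}

Let $D$ be either a ball $B_r$ or $\Rd$, and let $\cL$ be the set of $K$-Lipschitz functions $z:D\to\R$ with $z\le g$. Sets such as $\{z\le t\}$ are subsets of $D$. For open $V\subseteq D$, define
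\begin{equation*}
m^V:=\sup\left\{z\in\cL\,:\,z\mbox{ is a subsolution in }V\right\},\qquad m:=m^D .
\end{equation*}
The affine function $\xi\cdot x-C_0|\xi|^p/\delta$ is admissible, so
\begin{equation}\label{e.mbounds}
\xi\cdot x-C_0|\xi|^p/\delta\le m\le m^V\le g .
\end{equation}
By (F1), $m^V$ belongs to $\cL$ and is a subsolution in $V$. We will see that $m$ approximates $w^\delta(\cdot,\xi)$ near the origin when $r\gg1/\delta$. The goal of this section is to bound its fluctuations.

\begin{proposition}\label{p.fluct}
If $D=B_r$ with $r\ge1/\delta$, then, for every $s>0$,
\begin{equation*}
\P\big[\,|m(0)-\E[m(0)]|\ge s\,\big]\le2\exp\left(-\frac{\mu^6s^2}{Cr}\right).
\end{equation*}
\end{proposition}

\subsection{Localization in sublevel sets}

Maximality takes the place of a comparison principle, in the following form.

\begin{lemma}\label{l.glue}
Let $O\subseteq D$ be open. Let $z\le g$ be $K$-Lipschitz on $D\cap\overline O$ and a subsolution in $O$. If $z\le m$ on $D\cap\partial O$, then $z\le m$ in $O$.
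\end{lemma}

\begin{proof}
Let $\tilde z:=m\vee z$ in $O$ and $\tilde z:=m$ in $D\setminus O$. As $D$ is convex, $\tilde z\in\cL$. It is a subsolution in $O$. A function that touches $\tilde z$ from above at a point of $D\setminus O$ also touches $m$ from above there. Hence $\tilde z$ is a subsolution in $D$, and $\tilde z\le m$.
\end{proof}

The next lemma says that the sublevel sets of $m$ advance at a bounded speed. The function $z$ in its statement need not be a subsolution.

\begin{lemma}\label{l.speed}
Let $t\in\R$ and $h\ge1$. If $z\in\cL$ and $z\le t$ on $\{m\le t\}$, then $z\le t+Ch/\mu$ on $\{m\le t+h\}$.
\end{lemma}

\begin{proof}
Fix $x\in D$. Put $s:=C'h/\mu$ and $\phi(y):=t+2h(1-|y-x|^2/s^2)$. In $B_s(x)$ we have $|D\phi|\le4\mu/C'$ and $D^2\phi=-4\mu(C's)^{-1}I_d$. Choosing $C'$ large, we get $s\ge1$, $|D\phi|\le1$ and $F[\phi]\le\mu$ in this ball.

Suppose that $z(x)>t+2h+Ks$. On $D\cap\overline B_s(x)$ we then have $z>t+2h$, and therefore $g>\phi$ and $m>t$. By~\eqref{e.rhs}, $\phi$ is a subsolution in $D\cap B_s(x)$, and $\phi=t<m$ on $D\cap\partial B_s(x)$. Lemma~\ref{l.glue} gives $m(x)\ge\phi(x)>t+h$. Since $2h+Ks\le Ch/\mu$, the lemma follows.
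\end{proof}

We now show that the coefficients in one sublevel set nearly determine the next one. This is where the homogeneity of the equation enters.

\begin{lemma}\label{l.local}
Let $a:=C_0^2K^2/\mu$. There is a deterministic $\ell\in[1,C\mu^{-2}]$ such that, if $V\subseteq D$ is open and contains $\{m\le t\}$, then
\begin{equation}\label{e.local1}
m^V\wedge t\le m+a\quad\mbox{in }D
\end{equation}
and
\begin{equation}\label{e.local2}
m^V\le t+\ell\quad\mbox{on }\{m\le t+1\}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\psi(s):=s-a\exp((s-t)/a)$ for $s\le t$, and $\psi(s):=t-a$ for $s\ge t$. Then $\psi\in C^{1,1}(\R)$ and $(s\wedge t)-a\le\psi(s)\le s$. Moreover,
\begin{equation*}
0<\psi'<1\quad\mbox{and}\quad\psi''=-(1-\psi')/a\quad\mbox{on }(-\infty,t).
\end{equation*}
Thus $\psi(m^V)\in\cL$, and~\eqref{e.local1} follows once we know that $\psi(m^V)$ is a subsolution in all of $D$. Let $\phi$ touch it from above at $x$.

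Suppose first that $m^V(x)<t$. Then $m(x)<t$, so $x\in V$. Near $x$ we have $\phi=\psi(\tilde\phi)$, where $\tilde\phi\in C^2$ touches $m^V$ from above at $x$. In particular, $|D\tilde\phi(x)|\le K$. The vectors $D\phi(x)$ and $D\tilde\phi(x)$ have the same directions, and we use the one given by the inequality for $m^V$. Since $(\psi')^pH\le\psi'H$, we obtain at $x$
\begin{align*}
F[\phi]\le\psi'F[\tilde\phi]+C_0^2K^2|\psi''|
&\le\psi'\,\delta(\xi\cdot x-m^V)+(1-\psi')\mu\\
&\le\delta(\xi\cdot x-m^V)\le\delta\left(\xi\cdot x-\psi(m^V)\right).
\end{align*}

Suppose next that $m^V(x)\ge t$. As $\psi'(t)=0$ and $\psi''\ge-1/a$,
\begin{equation*}
\psi(m^V(y))\ge\psi(t-K|y-x|)\ge\psi(m^V(x))-\frac{K^2}{2a}|y-x|^2 .
\end{equation*}
Hence $D\phi(x)=0$ and $D^2\phi(x)\ge-(K^2/a)I_d$. It follows that $F[\phi]\le\mu$ at $x$, whatever the coefficients are there, and we conclude by~\eqref{e.rhs}. This proves~\eqref{e.local1}.

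Put $t':=t-a-1$. By~\eqref{e.local1}, the function $m^V-a\in\cL$ is at most $t'$ on $\{m\le t'\}$. Lemma~\ref{l.speed}, at level $t'$ and with $h=a+2$, gives~\eqref{e.local2}.
\end{proof}

\subsection{Construction of the martingale}

The function $m^V$ describes the front inside $V$. To restart the front from $V$ at level $t$, we define
\begin{equation*}
\cT(V,t):=\left\{z\in\cL\,:\,z\le t\mbox{ on }V,\ z\mbox{ is a subsolution in }\{z>t+K\}\right\}
\end{equation*}
and
\begin{equation*}
Y(V,t):=t\vee\sup\left\{z(0)\,:\,z\in\cT(V,t)\right\}.
\end{equation*}
The class $\cT(V,t)$ contains $g\wedge t$. If $z\in\cL$ and $z\le t$ on $V$, then $\{z>t+K\}$ is contained in $V^*:=\{x\in D:\dist(x,V)>1\}$, with the convention $\emptyset^*=D$. This provides the gap required by (P2).

\begin{lemma}\label{l.meas}
For each $x\in D$, $m^V(x)$ is $\F(V)$-measurable. The variable $Y(V,t)$ is $\F(V^*)$-measurable, and hence independent of $\F(V)$.
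\end{lemma}

\begin{proof}
Each supremum is taken over a subset of $\cL$ determined by the restriction of $\omega$ to $\partial B_1\times U$, where $U=V$ or $U=V^*$. Suppose that the restrictions of $\omega_i$ converge locally uniformly to that of $\omega$. By the Arzel\`a-Ascoli theorem and (F1), near-optimal functions for $\omega_i$ converge, along a subsequence, to an admissible function for $\omega$. So each supremum is an upper semicontinuous function of the restriction. This suffices, because evaluations generate the Borel $\sigma$-algebra of the space of continuous functions on $\partial B_1\times U$.
\end{proof}

For the rest of this section, $D=B_r$ with $r\ge1/\delta$. By~\eqref{e.mbounds}, $|m|<N$ for a deterministic integer $N\le Cr$. Fix a finite set $J\subseteq D$ such that the \emph{cells} $Q_j:=D\cap B_1(j)$, $j\in J$, cover $D$. We define random unions of cells $V_t$, for integers $-N\le t\le N$, by
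\begin{equation}\label{e.explore}
V_{-N}:=\emptyset,\qquad V_{t+1}:=V_t\cup\bigcup\left\{Q_j\,:\,m^{V_t}(j)\le t+\ell+K\right\}.
\end{equation}
These sets follow the sublevel sets of $m$:
\begin{equation}\label{e.track}
\{m\le t\}\subseteq V_t\subseteq\{m\le t+\ell+2K\}.
\end{equation}
Indeed, this is clear for $t=-N$. If it holds for $t$, then~\eqref{e.local2} shows that every cell meeting $\{m\le t+1\}$ is selected in~\eqref{e.explore}. On every selected cell, $m\le m^{V_t}\le t+\ell+2K$. So~\eqref{e.track} holds for $t+1$. In particular, $V_N=D$.

Let $\G_t$ be the collection of events $E$ such that $E\cap\{V_t=V\}\in\F(V)$ for every union of cells $V$. On $\{V_t=V\}$, the set $V_{t+1}$ contains $V$ and is determined by the $\F(V)$-measurable variables $m^V(j)$. Hence $\G_t\subseteq\G_{t+1}$. As $\G_{-N}=\{\emptyset,\Omega\}$, each $\G_t$ contains $\Omega$ and is a $\sigma$-algebra. Also, $\G_N=\F(D)$. Our martingale is
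\begin{equation*}
M_t:=\E\left[m(0)\,\vert\,\G_t\right],\qquad\mbox{with}\quad M_{-N}=\E[m(0)]\quad\mbox{and}\quad M_N=m(0).
\end{equation*}
For deterministic $V$, write $\overline Y(V,t):=\E[Y(V,t)]$. Summing over the finitely many values of $V_t$ and using Lemma~\ref{l.meas}, we find
\begin{equation}\label{e.markov}
\E\left[Y(V_t,t)\,\vert\,\G_t\right]=\overline Y(V_t,t).
\end{equation}

\begin{lemma}\label{l.restart}
There is a deterministic $\Lambda$, with $1\vee a\le\Lambda\le C\mu^{-3}$, such that
\begin{equation}\label{e.restart}
\left|Y(V_t,t)-(m(0)\vee t)\right|\le\Lambda\quad\mbox{and}\quad\left|\overline Y(V_{t+1},t+1)-\overline Y(V_t,t)\right|\le\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $h:=\ell+2K+1$, and let $\Lambda$ be the largest of $a$, $h$ and the quantity $Ch/\mu$ in Lemma~\ref{l.speed}.

\emph{Step 1.} We prove the first inequality. By~\eqref{e.track}, $m-\Lambda\in\cT(V_t,t)$, which gives the lower bound for $Y(V_t,t)$. For the upper bound, take $z\in\cT(V_t,t)$ and let $O:=\{z-K>m\vee t\}$. The function $z-K$ is a subsolution in $O$. At a point of $D\cap\partial O$ we have $z-K=m\vee t$. Such a point has $z>t$, so it lies outside $V_t$, and therefore $m>t$ and $z-K=m$ there. By Lemma~\ref{l.glue}, $z-K\le m$ in $O$, which means that $O$ is empty. Thus $z(0)\le(m(0)\vee t)+K$.

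\emph{Step 2.} We prove the second inequality. Fix $\omega$, and freeze the sets $V:=V_t(\omega)$ and $V':=V_{t+1}(\omega)$. By~\eqref{e.track} and Lemma~\ref{l.speed}, applied with the coefficients $\omega$,
\begin{equation*}
z\in\cL\ \mbox{ and }\ z\le t\mbox{ on }V\quad\implies\quad z\le t+\Lambda\mbox{ on }V'.
\end{equation*}
This is a property of the two sets which does not mention the coefficients. Consequently, for \emph{every} choice of coefficients $\omega'$, if $z\in\cT(V,t)$ then $z-\Lambda\in\cT(V',t+1)$. Conversely, if $z\in\cT(V',t+1)$ then $z-1\in\cT(V,t)$, because $V\subseteq V'$. Therefore
\begin{equation*}
Y(V,t)-\Lambda\le Y(V',t+1)\le Y(V,t)+1\quad\mbox{for every }\omega'\in\Omega .
\end{equation*}
It remains to integrate in $\omega'$.
\end{proof}

\subsection{Proof of the fluctuations estimate}

\begin{proof}[Proof of Proposition~\ref{p.fluct}]
The variable $Z_t:=m^{V_t}(0)\wedge t$ is $\G_t$-measurable. By~\eqref{e.track} and~\eqref{e.local1}, we have $0\le Z_t-(m(0)\wedge t)\le\Lambda$. In particular, $|Z_{t+1}-Z_t|\le\Lambda+1$. Now write
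\begin{equation*}
m(0)=(m(0)\vee t)+(m(0)\wedge t)-t
\end{equation*}
and condition on $\G_t$. By~\eqref{e.markov} and the first part of~\eqref{e.restart},
\begin{equation*}
\left|M_t-\left(\overline Y(V_t,t)+Z_t-t\right)\right|\le2\Lambda .
\end{equation*}
The second part of~\eqref{e.restart} then gives $|M_{t+1}-M_t|\le8\Lambda\le C\mu^{-3}$. There are $2N\le Cr$ increments, and (F3) completes the proof.
\end{proof}

\section{The approximate corrector problem}\label{s.correctors}

\subsection{The comparison estimate}\label{s.compare}

\begin{proof}[Proof of Proposition~\ref{p.compare}]
We take $x_*=0$. The proof uses only~\eqref{e.sigma} and the Lipschitz continuity of $H$ for bounded $\xi$. These are unaffected if $(z_1,z_2)$ is replaced by $(-z_2,-z_1)$ and the coefficients by $\sigma(-e,x)$ and $-H(-\xi,x)$. So we may assume that $z_2$ is $K$-Lipschitz.

Let $(\bar x,\bar y)$ maximize
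\begin{equation*}
\Phi(x,y):=z_1(x)-z_2(y)-64K\left(\beta^{-1}|x-y|^4+\beta\langle x\rangle\right)
\end{equation*}
over $\overline B_r\times\overline B_r$. From $\Phi(\bar x,\bar y)\ge\Phi(\bar x,\bar x)$ we get $|\bar x-\bar y|\le\frac14\beta^{1/3}$. From $\Phi(\bar x,\bar y)\ge\Phi(0,0)$ and~\eqref{e.flat} we get
\begin{equation*}
64K\beta\left(\langle\bar x\rangle-1\right)\le z_1(\bar x)-z_2(\bar y)-(z_1-z_2)(0)\le\beta r+K\le2K\beta r .
\end{equation*}
This proves~\eqref{e.points}. It also gives $|\bar x|<r/2$, so both points are interior.

Set $s:=|\bar x-\bar y|\vee\beta^{2/3}$, so that $\beta^{2/3}\le s\le\beta^{1/3}$. Apply (F2) to $z_1-64K\beta\langle\cdot\rangle$ and $z_2$, with $\gamma=Cs^2/\beta$. The vector $\zeta$ has length $256K|\bar x-\bar y|^3/\beta\le4K$. Put $\zeta':=\zeta+64K\beta\bar x/\langle\bar x\rangle$. For some directions $e$ of $\zeta$ and $e'$ of $\zeta'$,
\begin{align*}
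-\tr\left(A(e',\bar x)X\right)+H(\zeta',\bar x)&\le f_1(\bar x)+C\beta,\\
-\tr\left(A(e,\bar y)Y\right)+H(\zeta,\bar y)&\ge f_2(\bar y).
\end{align*}
The two Hamiltonians differ by at most $C\beta^{1/3}$. Even if $\zeta$ or $\zeta'$ vanishes, we have $|\zeta||e-e'|\le2|\zeta-\zeta'|\le128K\beta$. Together with $|e-e'|\le2$, this gives $|e-e'|\le2\beta^2/s^3$. We apply the matrix inequality in (F2) to the columns of $\sigma(e',\bar x)$ and $\sigma(e,\bar y)$, and obtain
\begin{align*}
\tr\left(A(e',\bar x)X\right)-\tr\left(A(e,\bar y)Y\right)
&\le\gamma\left|\sigma(e',\bar x)-\sigma(e,\bar y)\right|^2\\
&\le C\left(\frac{s^4}\beta+\frac{\beta^3}{s^4}\right)\le C\beta^{1/3}.
\end{align*}
Subtracting the two viscosity inequalities finishes the proof.
\end{proof}

\begin{corollary}\label{c.compare}
In the setting of Proposition~\ref{p.compare}, suppose that $z_1$ is a subsolution and $z_2$ a supersolution of~\eqref{e.w} in $B_r(x_*)$, where $\delta\le1$ and $|\xi|\le K$. Then $\delta(z_1-z_2)(x_*)\le C\beta^{1/3}$.
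\end{corollary}

\begin{proof}
With $f_i=\delta(\xi\cdot x-z_i)$, \eqref{e.points} gives $f_2(\bar y)-f_1(\bar x)\ge\delta(z_1-z_2)(x_*)-K\beta^{1/3}$.
\end{proof}

\subsection{Convergence of the means}\label{s.means}

\begin{proof}[Proof of Proposition~\ref{p.correctors}]
Fix $L\ge1$ and take $K$ from Proposition~\ref{p.wellposed}. Constants depend only on $(\data,L)$. Put $H_\delta(\xi):=\E[-\delta v^\delta(0,\xi)]$, which lies between $c_0|\xi|^p$ and $C_0|\xi|^p$.

\smallskip

\emph{Step 1.} We claim that, for $|\xi|\le L$, $r\ge1$ and $\eta>0$,
\begin{equation}\label{e.conc}
\P\left[\sup_{B_r}\left|\delta v^\delta(\cdot,\xi)+H_\delta(\xi)\right|\ge\eta\right]\le Cr^d\exp\left(-\frac{\eta^{11}}{C\delta}\right).
\end{equation}
It is enough to show that, for $\eta\in(0,1]$,
\begin{equation}\label{e.conc0}
\P\left[\left|\delta v^\delta(0,\xi)+H_\delta(\xi)\right|\ge C\eta\right]\le2\exp\left(-\frac{\eta^{11}}{C\delta}\right).
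\end{equation}
Indeed,~\eqref{e.conc} is trivial if $\eta\le C\delta$, and also if $\eta\ge C$, by~\eqref{e.vbounds}. In between, it follows from~\eqref{e.conc0} by stationarity and a union bound over a $1$-net of $B_r$, because $\delta v^\delta$ is $C\delta$-Lipschitz.

If $\mu:=c_0|\xi|^p\le\eta$, the event in~\eqref{e.conc0} is empty, again by~\eqref{e.vbounds}. Otherwise, let $m$ be the maximal subsolution of Section~\ref{s.fluct} in the ball of radius $r':=(1+C_0L^p)/(\delta\eta^3)$. The function $w:=w^\delta(\cdot,\xi)$ is admissible in its definition, so
\begin{equation*}
0\le m-w\le C_0L^p/\delta\le\eta^3r' .
\end{equation*}
Corollary~\ref{c.compare}, with $\beta=\eta^3$, gives $0\le\delta m(0)-\delta v^\delta(0,\xi)\le C\eta$. Now apply Proposition~\ref{p.fluct} with $s=\eta/\delta$. Since $\mu^6s^2/r'\ge\eta^{11}/(C\delta)$, we obtain~\eqref{e.conc0}.

\smallskip

\emph{Step 2.} Let $\eta_\delta:=(\delta\log(2/\delta))^{1/11}$. We claim that, for $\delta'\in[\delta/2,\delta]$ and $\xi,\xi'\in\overline B_L$,
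\begin{equation}\label{e.cauchy}
\left|H_\delta(\xi)-H_{\delta'}(\xi')\right|\le C\eta_\delta+C|\xi-\xi'|^{1/3}.
\end{equation}
Take $r=\delta^{-2}$ and $\eta=C\eta_\delta$, with $C$ so large that the right side of~\eqref{e.conc} is less than $\frac12$. Then there is an $\omega$ for which $w:=w^\delta(\cdot,\xi)$ and $w':=w^{\delta'}(\cdot,\xi')$ satisfy
\begin{equation*}
H_\delta(\xi)-\eta\le F[w]\le H_\delta(\xi)+\eta,\qquad H_{\delta'}(\xi')-\eta\le F[w']\le H_{\delta'}(\xi')+\eta
\end{equation*}
in $B_r$. By~\eqref{e.vbounds}, the oscillation of $w-w'$ on $B_r$ is at most $\beta r$, where $\beta:=C(|\xi-\xi'|+\delta)\ge1/r$. If $\beta>1$, then~\eqref{e.cauchy} is trivial. If $\beta\le1$, it follows from Proposition~\ref{p.compare}, applied to $(w,w')$ and to $(w',w)$, since $\delta^{1/3}\le C\eta_\delta$.

\smallskip

\emph{Step 3.} We conclude. As $\sum_{j\ge0}\eta_{2^{-j}\delta}\le C\eta_\delta$, the case $\xi'=\xi$ of~\eqref{e.cauchy} shows that $\Hb(\xi)=\lim_{\delta\to0}H_\delta(\xi)$ exists and that $|H_\delta(\xi)-\Hb(\xi)|\le C'\eta_\delta$. Sending $\delta\to0$ in~\eqref{e.cauchy} gives~\eqref{e.Hbar}.

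If $\eta\ge2C'\eta_\delta$, then~\eqref{e.correctors} follows from~\eqref{e.conc}. Otherwise $\eta^{11}/\delta\le C\log(2/\delta)$, and for large $C$ the right side of~\eqref{e.correctors} is at least $Cr^d\delta/2\ge1$.
\end{proof}

\section{Homogenization of the time-dependent problem}\label{s.time}

We first double the variables, using only the first-order equation for $u$, to find a point near which $u^\ep$ lies almost below a plane. Maximizing over time then produces a subsolution of a stationary equation, which we compare with an approximate corrector.

\begin{proof}[Proof of Proposition~\ref{p.time}]
Constants $C$ depend only on $(\data,L,R,T)$. They do not depend on the parameter $c_1\in(0,1)$, which is chosen small in terms of them. Set
\begin{equation*}
C_1:=c_1^{-3},\qquad\nu:=\frac\lambda{4T},\qquad\tau:=c_1\lambda,\qquad\beta:=c_1\lambda^3,\qquad r:=\frac{\tau\beta}\ep .
\end{equation*}
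The hypothesis on $\ep$ reads $\ep\le\tau\beta^2\delta$, that is, $\beta r\ge1/\delta$. In Steps 1--3 we treat the case $\sup_{B_R\times[0,T]}(u^\ep-u)\ge\lambda$.

\smallskip

\emph{Step 1.} We find the touching point. For $x_1\in\Rd$ and large $C$, the smooth functions
\begin{equation*}
u(x_1,0)\pm\left(L\left(\ep^2+|x-x_1|^2\right)^{1/2}+Ct\right)
\end{equation*}
are a strict supersolution and a strict subsolution of~\eqref{e.pde}. They enclose $u^\ep$ at $t=0$ and for large $|x|$. Using them as test functions, we see that they enclose it everywhere. Taking $x_1=x$ gives
\begin{equation}\label{e.layer}
|u^\ep(x,t)-u(x,0)|\le C(t+\ep).
\end{equation}

Let $(x_0,t_0,y_0,s_0)$ maximize
\begin{equation*}
\Phi(x,t,y,s):=u^\ep(x,t)-u(y,s)-\frac{|x-y|^2+(t-s)^2}{2\tau}-\nu t-\beta|x|
\end{equation*}
over $(\Rd\times[0,T])^2$. The maximum is at least $\lambda-\nu T-\beta R\ge\lambda/2$. Put $\xi_0:=(x_0-y_0)/\tau$ and $b:=(t_0-s_0)/\tau$. By~\eqref{e.Lip}, $|\xi_0|\le L$ and $|b|\le L$. Using~\eqref{e.layer} and $\ep\le\tau$, we get
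\begin{equation*}
\tfrac12\lambda+\beta|x_0|\le u^\ep(x_0,t_0)-u(y_0,s_0)\le C(t_0+\tau).
\end{equation*}
Hence $|x_0|\le C/\beta$. For small $c_1$ we also get $t_0\ge2L\tau$, so that $s_0>0$. The equation for $u$ at $(y_0,s_0)$ now yields
\begin{equation}\label{e.b}
b+\Hb(\xi_0)\ge0 .
\end{equation}

\smallskip

\emph{Step 2.} We remove the time variable. Let $x_*:=x_0/\ep$ and
\begin{equation*}
\chi(t):=\frac{(t-s_0)^2+(t-t_0)^2}{2\tau}+\nu t,\qquad z(x):=\frac1\ep\max_{t\in[0,T]}\left(u^\ep(\ep x,t)-\chi(t)\right).
\end{equation*}
The function $z$ is continuous. For each $x$, let $t(x)$ be a maximizer. For $x\in\overline B_r(x_*)$, the inequality $\Phi(\ep x,t(x),y_0,s_0)\le\Phi(x_0,t_0,y_0,s_0)$ gives
\begin{equation*}
z(x)+\frac{(t(x)-t_0)^2}{2\tau\ep}\le z(x_*)+\xi_0\cdot(x-x_*)+\frac{\ep r^2}{2\tau}+\beta r .
\end{equation*}
Note that $\ep r^2/\tau=\beta r$. Choose $\xi\in\Xi$ with $|\xi-\xi_0|\le\beta$, and let $w:=w^\delta(\cdot,\xi)$. Since $|v^\delta(\cdot,\xi)|\le C/\delta\le C\beta r$, we obtain
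\begin{equation}\label{e.zw}
(z-w)(x)+\frac{(t(x)-t_0)^2}{2\tau\ep}\le(z-w)(x_*)+C\beta r\quad\mbox{in }\overline B_r(x_*).
\end{equation}

\smallskip

\emph{Step 3.} We compare $z$ with $w$. By~\eqref{e.zw}, Proposition~\ref{p.compare} applies to $(z,w)$, with $C\beta\le1$ in place of $\beta$. Let $\bar x,\bar y$ be the points it provides. By~\eqref{e.points} and the Lipschitz bound for $w$, we have $z-w\ge(z-w)(x_*)-C$ near $\bar x$. As $\beta r\ge1$, \eqref{e.zw} shows that
\begin{equation*}
(t(x)-t_0)^2\le C\tau\ep\beta r=C\tau^2\beta^2\quad\mbox{for $x$ near }\bar x .
\end{equation*}
For such $x$ we therefore have $t(x)>0$ and $\chi'(t(x))\ge b+\nu-C\beta$.

If $\phi$ touches $z$ from above at $x$, then $(x',t')\mapsto\ep\phi(x'/\ep)+\chi(t')$ touches $u^\ep$ from above at $(\ep x,t(x))$. Thus~\eqref{e.pde} and~\eqref{e.b} give
\begin{equation*}
F[z]\le\Hb(\xi_0)-\nu+C\beta\quad\mbox{near }\bar x .
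\end{equation*}
Since $F[w]=-\delta v^\delta(\cdot,\xi)$, Proposition~\ref{p.compare} and~\eqref{e.Hbar} yield
\begin{equation*}
-\delta v^\delta(\bar y,\xi)\le\Hb(\xi)-\nu+C\beta^{1/3}\le\Hb(\xi)-\frac\nu2
\end{equation*}
for small $c_1$. Finally, $|\bar y|\le C/(\beta\ep)<\ep^{-2}$, because $\ep\le c_1^2\beta$.

\smallskip

\emph{Step 4.} If instead $\sup_{B_R\times[0,T]}(u-u^\ep)\ge\lambda$, replace the first two terms of $\Phi$ by $u(y,s)-u^\ep(x,t)$, and set
\begin{equation*}
\xi_0:=\frac{y_0-x_0}\tau,\qquad z(x):=\frac1\ep\min_{t\in[0,T]}\left(u^\ep(\ep x,t)+\chi(t)\right).
\end{equation*}
Then~\eqref{e.b} becomes $b\ge\Hb(\xi_0)$, and~\eqref{e.zw} holds with $w-z$ in place of $z-w$. Apply Proposition~\ref{p.compare} to $(w,z)$. As in Step~3, $F[z]\ge\Hb(\xi_0)+\nu-C\beta$ near $\bar y$, and so $-\delta v^\delta(\bar x,\xi)\ge\Hb(\xi)+\nu/2$, with $|\bar x|<\ep^{-2}$.
\end{proof}

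\appendix

\section{Well-posedness and Lipschitz estimates}\label{s.appendix}

\begin{proof}[Proof of Proposition~\ref{p.wellposed}]
For $\xi=0$, the zero function is a solution. Let $0<|\xi|\le L$. Choose $K_0>L\vee R_0$ such that $\theta^2c_0K_0^p>C_0L^p$, and set $K:=K_0+1$. Let $w$ be the maximal subsolution $m$ of Section~\ref{s.fluct}, with $D=\Rd$. By~\eqref{e.mbounds}, the function $f(x):=\delta(\xi\cdot x-w(x))$ takes values in $[c_0|\xi|^p,C_0|\xi|^p]$. We show that $w$ is a solution.

\smallskip

\emph{Step 1.} We check the supersolution inequality for a test function $\phi$ that touches $w$ from below at $y$ and has $|D\phi(y)|<K$. If $w(y)=g(y)$, then $\phi$ touches $g$ from below. Hence $D\phi(y)=\xi$ and $D^2\phi(y)\le0$, and $F[\phi](y)\ge\mu=f(y)$.

If $w(y)<g(y)$ and the inequality fails, then for small $s$ the function $\phi+s^4-|\cdot-y|^4$ is a $K$-Lipschitz subsolution below $g$ in $B_s(y)$. It is at most $w$ on $\partial B_s(y)$ and exceeds $w$ at $y$. This contradicts Lemma~\ref{l.glue}.

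\smallskip

\emph{Step 2.} We show that $w$ is $K_0$-Lipschitz, so that Step~1 covers all test functions. Suppose that
\begin{equation*}
M:=\sup_{x,y\in\Rd}\left(w(x)-w(y)-K_0|x-y|\right)>0 .
\end{equation*}
Since $w-\xi\cdot x$ is bounded and $K_0>L$, the number $M$ is finite, and $w(x)-\beta\langle x\rangle-w(y)-K_0|x-y|$ attains its maximum for each $\beta>0$. Let $(x,y)$ be a maximizer. For small $\beta$ the maximum is at least $M/2$, so
\begin{equation*}
|x-y|\ge M/2\quad\mbox{and}\quad f(y)-f(x)\ge\delta M/2 .
\end{equation*}
Apply (F2) with $\gamma=K_0/|x-y|$. We have $|\zeta|=K_0<K$, so Step~1 applies at $y$. The matrix $X$ stays bounded as $\beta\to0$. Hence, for small $\beta$,
\begin{equation}\label{e.strict}
-\tr\left(A(\zeta,x)X\right)+H(\zeta,x)<f(y)\le-\tr\left(A(\zeta,y)Y\right)+H(\zeta,y).
\end{equation}

Let $\Gamma:=(1+\theta)\gamma$. As $X<\Gamma I_d$, we may define $Z_s:=X(I_d-sX/\Gamma)^{-1}$ for $s\in[0,1]$. Then $Z_0=X$ and $\frac d{ds}Z_s=Z_s^2/\Gamma$. For any $q'$, taking $q=(I_d-X/\Gamma)^{-1}q'$ in (F2) gives
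\begin{equation*}
Z_1q'\cdot q'=Xq\cdot q-\Gamma|q-q'|^2\le Yq'\cdot q' .
\end{equation*}
Put $x_s:=x+s(y-x)$ and $G(s):=-\tr(A(\zeta,x_s)Z_s)+H(\zeta,x_s)$. By~\eqref{e.strict}, $G(0)<f(y)\le G(1)$. Let $s$ be the first point at which $G(s)=f(y)$, so that $G'(s)\ge0$. Evaluate all coefficients at $(\zeta,x_s)$ and write $S:=|Z_s\sigma|$. Since $\Gamma|x-y|=(1+\theta)|\zeta|$, the inequality $G'(s)\ge0$ implies
\begin{equation*}
\tfrac12S^2\le(1+\theta)|\zeta|\left(S|D_x\sigma|+|D_xH|\right).
\end{equation*}
By Young's inequality,
\begin{equation*}
\tfrac12S^2\le\frac{1+\theta}{1-\theta}\left(\theta^{-1}|\zeta|^2|D_x\sigma|^2+|\zeta||D_xH|\right).
\end{equation*}
The Cauchy-Schwarz inequality and~\eqref{e.LS} now give
\begin{equation*}
\left(\tr(AZ_s)\right)^2\le\tfrac12S^2\tr A\le\frac{(1+\theta)(1-2\theta)}{1-\theta}H^2\le(1-\theta^2)^2H^2 .
\end{equation*}
Therefore $C_0L^p\ge f(y)=G(s)\ge\theta^2H\ge\theta^2c_0K_0^p$, contrary to the choice of $K_0$.

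\smallskip

\emph{Step 3.} We conclude. Let $w'$ be another continuous solution with $w'-\xi\cdot x$ bounded. For any $x_*\in\Rd$ and $\beta\in(0,1]$, Corollary~\ref{c.compare} applies to $(w,w')$ and to $(w',w)$ once $r$ is large. Hence $w'=w$. In particular, $w$ does not depend on the choice of $L$ or $K$. The field $v^\delta(\cdot,\xi):=w-\xi\cdot x$ is measurable by Lemma~\ref{l.meas}. By uniqueness, translating the coefficients translates $v^\delta(\cdot,\xi)$, so it is stationary by (P1).
\end{proof}

\end{document}
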